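\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\tg}{tg}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Ba}{\mathrm{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Lt}{\otimes^{L}}

\begin{document}

\title{On the Koszul Property of Galois Cohomology}
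\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field containing a primitive $p$-th root of unity. Positselski
has conjectured that $H^*(F,\mathbb F_p)$ is a Koszul algebra. For $p=2$ this
would imply that the Witt ring of $F$ determines the graded group algebra of
its maximal pro-$2$ Galois group. We prove that the conjecture is equivalent
to a homotopy invariance statement in one variable, and that it follows from
a mod $p$ form of Goncharov's conjecture on multiple polylogarithms. The main
tool is a sheaf of Galois cohomology rings on a Euclidean space of
valuations. We also construct a pro-$p$ group whose cohomology is not Koszul
although all of its closed subgroups satisfy the conclusion of the Milnor
Conjecture. Positselski's conjecture itself is not proved here.
\end{abstract}

\maketitle

\section{Introduction}

A recurring question in Galois theory is how much of a large Galois group can
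be recovered from a small quotient. Min\'a\v{c} and Spira \cite{MS} showed
that the Witt ring of a field $F$ is essentially equivalent to a quotient of
class two of its absolute Galois group, the \textit{W}-group
$\mathcal G_F$. Adem, Karagueuzian and Min\'a\v{c} \cite{AKM} identified the
$k$-invariants of $\mathcal G_F$ with the Steinberg relations. With the
Milnor Conjecture \cite{V1} they deduced that $H^*(F,\mathbb F_2)$ is the
subring of $H^*(\mathcal G_F,\mathbb F_2)$ generated in degree one.

The next step in this direction is Positselski's conjecture \cite{PV,P1} that
Galois cohomology is a Koszul algebra. It implies that $\mathcal G_F$
determines all the layers of the Zassenhaus filtration of the maximal pro-$2$
Galois group. It is known for local and global fields \cite{P2} and for
Galois groups of elementary type \cite{MPQT}; see \cite{BQ} for a recent
account. These proofs depend on explicit knowledge of the cohomology ring. In
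this paper we treat all fields at once, and ask what input beyond the Milnor
Conjecture is required.

We first fix some notation. Let $p$ be a prime and $k=\mathbb F_p$. From now
on a \emph{field} contains a primitive $p$-th root of unity, so its
characteristic is not $p$. Put
\[
A(F)=K^M_*(F)/p\cong H^*(F,k),
\]
the isomorphism being the norm residue theorem \cite{V1,V2}. We call the
degree in this ring the \emph{weight}, and write
\[
T^c_n(F)=\Tor^{A(F)}_{n-c,\,n}(k,k),\qquad \cO_n(F)=T^0_n(F).
\]
Here $n-c$ is the homological degree and $n$ is the weight. The conjecture
says that $T^c_n(F)=0$ for all $c\geq1$. Our first result is that these groups
vanish as soon as they are homotopy invariant.

\begin{thm}[\ref{t:criterion}, \ref{c:equiv}]
Positselski's conjecture holds for all fields if and only if
$T^c_n(K)\to T^c_n(K(t))$ is onto for all fields $K$, all $n$ and all
$c\geq1$.
\end{thm}

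The group $\cO_n(F)$ consists of the tensors in $(\dot F/\dot F^p)^{\otimes
n}$ which are killed by multiplying any two adjacent factors. The standard
examples are the symbols of multiple polylogarithms, which are pulled back
from configuration spaces of points on the affine line. Let $(\mathrm U_n)$
be the statement that these span $\cO_n(F)$ for every field $F$; see
Definition~\ref{d:U}. It is a mod $p$ counterpart of Goncharov's conjecture
that mixed Tate motives come from multiple polylogarithms
\cite[Conjecture~17]{Go}, recently proved with rational coefficients for
number fields by Kupers, Rudenko and Sierra \cite{KRS2}.

\begin{thm}[\ref{t:main}]
If $(\mathrm U_j)$ holds for all $j<n$, then $T^c_m(F)=0$ for all fields $F$,
all $m\leq n$ and all $c\geq1$. In particular the mod $p$ form of Goncharov's
conjecture implies Positselski's conjecture.
\end{thm}

Thus a statement about generators for the diagonal of $\Tor$ forces
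everything off the diagonal to vanish. We do not prove $(\mathrm U_n)$ for
$n\geq3$, so this is a reduction of the conjecture and falls short of a proof.
Our last result shows that some input of this kind is unavoidable.

\begin{thm}[\ref{t:group}]
For every prime $p$ there is a pro-$p$ group $G$ of cohomological dimension
two with the following properties. For every closed subgroup $V\subseteq G$,
the ring $H^*(V,k)$ is generated in degree one and is defined by relations of
the form $ab=0$ with $a,b\in H^1(V,k)$. However, $H^*(G,k)$ is not Koszul.
\end{thm}

In the terminology of \cite{Q}, $G$ is a Bloch--Kato group which is not
Koszul. It is not finitely generated.

Two of our ingredients have well-known sources. The filtration of $A(K(t))$
by degree is due to Milnor and to Bass and Tate \cite{Mi,BT}, and Rudenko
\cite{Ru} has applied it to polylogarithmic complexes. The use of semi-local
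simplices to kill a homotopy invariant obstruction is due to Suslin and
Voevodsky \cite{SV,Su}. Their argument concerns presheaves with transfers,
and we have no transfers on the bar construction. We replace them by a map
to a sheaf on $\RR^r$ whose stalks are cohomology rings of fields.

The paper is arranged as follows. In \S\ref{s:prelim} we prove two lemmas on
$\Tor$. In \S\ref{s:line} we study $K(t)$, and in \S\ref{s:model} we construct
the sheaf and prove the first two theorems. The group $G$ is built in
\S\ref{s:groups}, and \S\ref{s:final} describes what remains to be done. All
cohomology has coefficients in $k$, which we identify with $\mu_p$.

\section{Preliminaries on Tor}\label{s:prelim}

An \emph{algebra} will mean a connected graded-commutative $k$-algebra, graded
by weight. We write $\Ba(R)$ for the normalized bar complex of $R$, and define
$T^c_n(R)$ and $\cO_n(R)$ as in the introduction. These functors commute with
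filtered colimits. The space $\cO(R)=\bigoplus\cO_n(R)$ is a connected Hopf
algebra under the shuffle product and deconcatenation.

A chain complex graded by weight is \emph{linear through weight $n$} if its
homology vanishes in degree $i$ and weight $j$ whenever $i<j\leq n$. We say
that $R$ is \emph{Koszul through weight $n$} if $\Ba(R)$ has this property,
and we use the same words for a field $F$ when $R=A(F)$. For background see
\cite{PP}.

\begin{lemma}\label{l:large}
Let $R\to S$ be a map of algebras which are both Koszul through weight $m$.
If $\cO_j(R)\to\cO_j(S)$ is onto for $j\leq m$, then $k\Lt_RS$ is linear
through weight $m$.
\end{lemma}

\begin{proof}
The Koszul complex $\cO(R)\otimes R$ is the linear strand of the minimal free
resolution of $k$, so it is a resolution in weights at most $m$. Hence
$\cO(R)\otimes S$ computes $k\Lt_RS$ in these weights.

Let $H$ be the image of $\cO(R)$ in $\cO(S)$. Since $\cO(R)\to H$ is a
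surjection of connected Hopf algebras, there is an isomorphism of right
$H$-comodules $\cO(R)\cong W\otimes H$ for some graded vector space $W$
\cite[Theorem~4.7]{MM}. The differential of $\cO(R)\otimes S$ depends only on
this comodule structure, so the complex is $W\otimes(H\otimes S)$. In weights
at most $m$, the complex $H\otimes S$ is the Koszul complex of $S$ and has
homology $k$. What remains is $W$, whose part of weight $j$ lies in
homological degree $j$.
\end{proof}

\begin{lemma}\label{l:ext}
Let $R\subset R'$ be algebras, and suppose that the $R$-module $R'/R$ is
obtained from a non-negatively graded module $N$ by raising weights by one.
Suppose that $R$ is Koszul through weight $n-1$ and that $k\Lt_RN$ is linear
through weight $n-1$. Then $T^c_j(R)\to T^c_j(R')$ is onto for all $c\geq1$
and $j\leq n$.
\end{lemma}

\begin{proof}
Filter $\Ba(R')$ by the number $l$ of tensor factors which are allowed to lie
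outside $R$. The bottom stage is $\Ba(R)$. For $l\geq1$ the $l$-th quotient is
the iterated bar construction
\[
k\Lt_RN\Lt_R\cdots\Lt_RN\Lt_Rk \qquad(l\text{ copies of }N),
\]
with weight and homological degree both raised by $l$.

Let $X$ be a complex of non-negatively graded right $R$-modules which is
linear through weight $n-1$. Filtering $X$ by weight gives quotients on which
$R$ acts trivially. It follows that $X\Lt_RN$ and $X\Lt_Rk$ are again linear
through weight $n-1$. By induction the displayed complex has this property.
After the shift it is linear through weight $n$. Therefore so is
$\Ba(R')/\Ba(R)$, and the long exact sequence finishes the proof.
\end{proof}

\section{Rational Function Fields}\label{s:line}

Let $K$ be a field. For a monic irreducible polynomial $P\in K[t]$ put
$K_P=K[t]/(P)$. The residue maps form Milnor's split exact sequence
\cite[Theorem~2.3]{Mi}
\[
0\to A_j(K)\to A_j(K(t))\xrightarrow{(\partial_P)}\bigoplus_PA_{j-1}(K_P)\to0.
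\]
Let $B_d\subset A(K(t))$ be the subalgebra on which $\partial_P$ vanishes
whenever $\deg P>d$. Then $B_0=A(K)$ and $\bigcup B_d=A(K(t))$. If
$\deg P=d$, specialization at $P$ is a map of algebras
$s_P\colon B_{d-1}\to A(K_P)$. The residues identify the $B_{d-1}$-module
$B_d/B_{d-1}$ with $\bigoplus_{\deg P=d}A(K_P)$, with weights raised by one.

\begin{definition}
The field $K$ has the \emph{lifting property in weight $j$} if for every $d$
and every $P$ of degree $d$ the map $s_P\colon\cO_j(B_{d-1})\to\cO_j(K_P)$ is
onto.
\end{definition}

\begin{proposition}\label{p:line}
Suppose that $K$ has the lifting property in weights less than $n$, and that
all finite extensions of $K$ are Koszul through weight $n-1$. Then
$T^c_n(K)\to T^c_n(K(t))$ is onto for all $c\geq1$.
\end{proposition}

\begin{proof}
The algebra $B_0$ is Koszul through weight $n-1$. Assume the same for
$B_{d-1}$. By Lemma~\ref{l:large}, the complex $k\Lt_{B_{d-1}}A(K_P)$ is linear
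through weight $n-1$ for each $P$ of degree $d$. By Lemma~\ref{l:ext}, the map
$T^c_j(B_{d-1})\to T^c_j(B_d)$ is onto for $c\geq1$ and $j\leq n$. In
particular $B_d$ is Koszul through weight $n-1$, and the induction continues.
Now pass to the union.
\end{proof}

\begin{example}
Let $K=\mathbb C((x_1))\cdots((x_s))$. Each $A(K_P)$ is an exterior algebra,
and its generators are represented by polynomials of degree less than
$\deg P$. Their classes in $B_{d-1}$ have square zero, so $s_P$ has a section
which is a map of algebras. Thus $K$ has the lifting property in all weights,
and $A(K(t))$ is Koszul.
\end{example}

In general $s_P$ need not have a section, and this is where polylogarithms
enter. Given a field $F$, let $F_0$ be the subfield generated by $\mu_p$. Let
$\Conf_m$ be the $F_0$-variety of $m$-tuples of distinct points of the affine
line, and let $C_m$ be its \'etale cohomology algebra. A point
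$x\in\Conf_m(F)$ gives a map $x^*\colon C_m\to A(F)$.

\begin{definition}\label{d:U}
The statement $(\mathrm U_n)$ is that for every field $F$ the group
$\cO_n(F)$ is spanned by the subgroups $x^*\cO_n(C_m)$, where $m\geq1$ and
$x\in\Conf_m(F)$.
\end{definition}

For example $(\mathrm U_1)$ is obvious. The statement $(\mathrm U_2)$ holds
because $\cO_2(F)$ is spanned by the Steinberg tensors
$\{a\}\otimes\{1-a\}$, which come from the points $(0,1,a)$ of $\Conf_3$.

\begin{lemma}\label{l:lift}
If $(\mathrm U_j)$ holds, then every field has the lifting property in
weight $j$.
\end{lemma}

\begin{proof}
Let $P\in K[t]$ have degree $d$ and let $x\in\Conf_m(K_P)$. Represent each
coordinate $x_i$ by a polynomial $\tilde x_i$ of degree less than $d$. The
differences $\tilde x_i-\tilde x_l$ are non-zero and also have degree less
than $d$. Let $\Lambda$ be obtained from $K[t]$ by inverting them. Then
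$\tilde x\in\Conf_m(\Lambda)$, and every prime of degree at least $d$ belongs
to $\operatorname{Spec}\Lambda$. Hence $\tilde x^*$ maps $C_m$ into $B_{d-1}$,
and $s_P\tilde x^*=x^*$. So $x^*\cO_j(C_m)$ lies in the image of
$\cO_j(B_{d-1})$.
\end{proof}

\section{A Topological Model}\label{s:model}

In this section $F$ is an infinite field. We construct two sheaves of algebras
$\cS\to\cA$ on $\RR^r$. The first is made from semi-local rings, and its bar
complex has no cohomology with compact supports in high degrees. The second is
made from fields. Comparing them will prove the first theorem.

We use the following form of the norm residue theorem, due to Kerz \cite{Ke}.
\emph{If $R$ is a semi-local ring containing an infinite field of
characteristic not $p$, then $K^M_j(R)/p\to
H^j_{\text{\rm\'et}}(R,\mu_p^{\otimes j})$ is an isomorphism for $j\geq1$.}

Let $Y=(\mathbb P^1_F)^r$, with coordinates $t_1,\dots,t_r$. A \emph{face} of
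$Y$ is obtained by setting some of the $t_i$ equal to $0$ or $\infty$, and a
\emph{vertex} is a face of dimension zero. For a face $\phi$ let $R_\phi$ be
its semi-local ring at its vertices. Let $R_{\partial\phi}$ be the quotient
corresponding to the union of the proper faces of $\phi$.

A \emph{diagram} $\mathcal F$ assigns an abelian group to each face, together
with compatible restriction maps $\mathcal F(\phi)\to\mathcal F(\psi)$ for
$\psi\subset\phi$. We call it \emph{flabby} if for each $\phi$ the map
\[
\mathcal F(\phi)\to\varprojlim_{\psi\subsetneq\phi}\mathcal F(\psi)
\]
is onto. If this holds for all proper faces of $\phi$, then the higher derived
limits over those faces vanish. The diagrams which concern us are
\[
\cU(\phi)=R_\phi^\times,\qquad \cS_j(\phi)=H^j_{\text{\rm\'et}}(R_\phi).
\]

\begin{lemma}\label{l:flabby}
The diagram $\cU$ is flabby, and so is $\cS_j$ for every $j\geq2$.
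\end{lemma}

\begin{proof}
The proper faces of $\phi$ form a divisor with normal crossings, so
$R_{\partial\phi}=\varprojlim R_\psi$. A surjection of semi-local rings is onto
on units. This proves that $\cU$ is flabby.

For the $\cS_j$ we use induction on $\dim\phi$, treating all $j\geq2$
together. By descent for a finite closed cover,
$R\Gamma(R_{\partial\phi})$ is the homotopy limit of the complexes
$R\Gamma(R_\psi)$ over the proper faces $\psi$. Since $R_\psi$ has trivial
Picard group, Kummer theory identifies $\tau_{\leq1}R\Gamma(R_\psi)$,
naturally in $\psi$, with the complex $\cU(\psi)\xrightarrow{p}\cU(\psi)$. As
$\cU$ is flabby, the homotopy limit of these truncations has no cohomology
above degree one. By induction, the homotopy limit of the
$\tau_{\geq2}R\Gamma(R_\psi)$ has cohomology $\varprojlim\cS_j(\psi)$ in each
degree $j\geq2$. Therefore
\[
H^j_{\text{\rm\'et}}(R_{\partial\phi})\cong
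\varprojlim_{\psi\subsetneq\phi}\cS_j(\psi)\qquad(j\geq2).
\]
By Kerz's theorem the left side is spanned by products of classes of units,
and these lift to $R_\phi$.
\end{proof}

For $v\in\RR^r$ let $\phi(v)$ be the face on which $t_i=0$ when $v_i>0$, and
$t_i=\infty$ when $v_i<0$. If $v'$ is near $v$ then
$\phi(v')\subseteq\phi(v)$. So a diagram $\mathcal F$ defines a sheaf on
$\RR^r$ with stalks $\mathcal F(\phi(v))$, which we denote by the same letter.
In particular $\cS=\bigoplus\cS_j$ is a sheaf of algebras. Let $\Ba(\cS)_n$ be
the part of weight $n$ of its bar complex. We regard it as a cochain complex,
placing the terms with $n-c$ tensor factors in degree $c$.

\begin{proposition}\label{p:vanish}
If $r\geq n$, then the hypercohomology with compact supports
$H^s_{\mathrm{cpt}}(\RR^r,\Ba(\cS)_n)$ vanishes for $s>r$.
\end{proposition}

\begin{proof}
The set $\sigma_\phi=\{v\mid\phi(v)\supseteq\phi\}$ is a closed orthant in a
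coordinate subspace. For a group $W$, write $W_\phi$ for the constant sheaf on
$\sigma_\phi$, extended by zero. In the derived category of sheaves of
$k$-vector spaces on $\RR^r$, let $\cD$ be the smallest class which is closed
under extensions and contains the shifts $W_\phi[i]$ with $i\geq0$.

An intersection of two such orthants is another one, so $\cD$ is closed under
tensor products. An orthant of positive dimension has no cohomology with
compact supports. Hence $H^s_{\mathrm{cpt}}$ vanishes on $\cD$ for $s>0$.

A flabby diagram has a finite filtration with quotients of the form $W_\phi$.
To see this, list the faces in order of increasing dimension, and let the
$i$-th stage consist of the elements which restrict to zero on each of the
first $i$ faces where this makes sense. The $i$-th quotient is $W_\phi$, where
$\phi$ is the $i$-th face and $W$ is the kernel of
$\mathcal F(\phi)\to\varprojlim\mathcal F(\psi)$.

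By Lemma~\ref{l:flabby}, it follows that $\cS_j\in\cD$ for $j\geq2$ and that
$\cU\Lt_{\ZZ}k\in\cD$. The $p$-torsion of $\cU$ is the constant sheaf $k$, and
$\cU/p=\cS_1$. So there is a triangle
\[
\cU\Lt_{\ZZ}k\to\cS_1\to k[2],
\]
which shows that $\cS_1\otimes\cD\subseteq\cD$.

Each summand of $\Ba(\cS)_n$ in positive degree has a tensor factor $\cS_j$
with $j\geq2$, so it lies in $\cD$. These summands occupy degrees at most
$n-1$. The remaining term is a sheaf in degree zero, and it has no cohomology
with compact supports above degree $r$.
\end{proof}

We turn to the second sheaf. Let $E=F(t_1,\dots,t_r)$. A point $v\in\RR^r$
defines a monomial valuation on $E$, trivial on $F$, by
\[
v\Bigl(\sum a_mt^m\Bigr)=\min\{\langle v,m\rangle\mid a_m\neq0\}.
\]
Let $E_v$ be the henselization. The lattice $M_v=v^\perp\cap\ZZ^r$ is a direct
summand of $\ZZ^r$. The monomials with exponents in $M_v$ generate a subfield
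$\kappa_v\subseteq E$. It is purely transcendental over $F$ and maps
isomorphically onto the residue field. Let $x_1,\dots,x_s$ be the monomials
given by a basis of a complement to $M_v$. By \cite{Wa}, $A(E_v)$ is a free
$A(\kappa_v)$-module on the square-free products of the $\{x_i\}$.

\begin{lemma}\label{l:sheaf}
There is a sheaf of algebras $\cA$ on $\RR^r$, a quotient of the constant
sheaf $A(E)$, whose stalk at $v$ is $A(E_v)$. There is a map of sheaves of
$A(F)$-algebras $\cS\to\cA$.
\end{lemma}

\begin{proof}
Let $J_v\subset A(E)$ be the ideal generated by the classes $\{1+f\}$ with
$v(f)>0$. It maps to zero in $A(E_v)$ by Hensel's lemma. Every element of
$E^\times$ is a product of an element of $\kappa_v^\times$, a monomial in the
$x_i$, and such an element $1+f$. Since $\{x\}^2=\{x\}\{-1\}$, the
$A(\kappa_v)$-module $A(E)/J_v$ is spanned by the square-free products of the
$\{x_i\}$. Therefore $A(E)/J_v\cong A(E_v)$. For fixed $f$, the condition
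$v(f)>0$ is open in $v$. So the $J_v$ are the stalks of a sheaf of ideals, and
we let $\cA$ be the quotient.

The coordinate projection $Y\to\phi$ embeds $R_\phi$ in $E$. For
$\phi=\phi(v)$ this gives a map $\cS(\phi)\to A(E_v)$. To check that these
maps form a map of sheaves, let $v'$ be near $v$ and put $\psi=\phi(v')$. The
centre of $v'$ on $\phi$ is the generic point of $\psi$. So for
$f\in R_\phi^\times$ we have $v'(f/f|_\psi-1)>0$, and $f$ and $f|_\psi$ have
the same class in $A(E_{v'})$. By Kerz's theorem the classes of units generate
$\cS(\phi)$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{t:criterion}
Suppose that every field is Koszul through weight $n-1$. Let $c\geq1$, and
suppose that for every field $K$
\begin{enumerate}
\item $T^{c'}_n(K)=0$ for all $c'>c$, and
\item $T^c_n(K)\to T^c_n(K(t))$ is onto.
\end{enumerate}
Then $T^c_n(F)=0$ for every field $F$.
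\end{theorem}

\begin{proof}
Specialization at a rational point is a retraction of algebras
$A(K(t))\to A(K)$. So the map in (2) is bijective, and we may assume that $F$
is infinite. Take $r=n$.

We claim that $T^c_n(F)\to T^c_n(E_v)$ is bijective for every $v$. By the
previous remark this holds with $\kappa_v$ in place of $E_v$. The algebra
$A(E_v)$ is obtained from $A(\kappa_v)$ by finitely many extensions of the
form $R\subset R\oplus R\{x_i\}$. Lemma~\ref{l:ext}, with $N=R$, shows that
each extension is onto on $T^c_n$ and preserves the Koszul property through
weight $n-1$. Each has a retraction sending $\{x_i\}$ to zero. The claim
follows.

Now consider the maps of complexes of sheaves on $\RR^r$
\[
\Ba(A(F))_n\longrightarrow\Ba(\cS)_n\longrightarrow\Ba(\cA)_n,
\]
where the first complex is constant. By (1), the cohomology sheaves of the two
outer complexes vanish above degree $c$. By the claim, the composite is an
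isomorphism on the cohomology sheaves in degree $c$, which are therefore both
constant with value $T^c_n(F)$.

A sheaf on $\RR^r$ has no cohomology with compact supports above degree $r$.
So for both outer complexes
\[
H^{r+c}_{\mathrm{cpt}}=H^r_{\mathrm{cpt}}(\RR^r,T^c_n(F))=T^c_n(F),
\]
and the composite induces an isomorphism between these groups. It factors
through $H^{r+c}_{\mathrm{cpt}}(\RR^r,\Ba(\cS)_n)$, which is zero by
Proposition~\ref{p:vanish}.
\end{proof}

\begin{corollary}\label{c:equiv}
The algebra $A(F)$ is Koszul for every field $F$ if and only if
$T^c_n(K)\to T^c_n(K(t))$ is onto for all $K$, all $n$ and all $c\geq1$.
\end{corollary}

\begin{proof}
One direction is trivial. For the other, use induction on $n$ and descending
induction on $c$. The latter can start because $T^c_n=0$ for $c\geq n\geq1$.
\end{proof}

\begin{theorem}\label{t:main}
Suppose that every field has the lifting property in weights less than $n$;
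this is so if $(\mathrm U_j)$ holds for all $j<n$. Then every field is Koszul
through weight $n$.
\end{theorem}

\begin{proof}
The remark in the statement is Lemma~\ref{l:lift}. By induction on $n$, every
field is Koszul through weight $n-1$. By Proposition~\ref{p:line}, condition
(2) of Theorem~\ref{t:criterion} holds for all $c\geq1$. Apply that theorem by
descending induction on $c$.
\end{proof}

\begin{corollary}
Suppose that $(\mathrm U_n)$ holds for all $n$, and let $G_F(p)$ be the
maximal pro-$p$ Galois group of a field $F$. Then the graded algebra
$\gr k[[G_F(p)]]$ of the augmentation filtration is the quadratic dual of
$A(F)$. For $p=2$ it is determined by the \textit{W}-group of $F$, and hence
by its Witt ring.
\end{corollary}

\begin{proof}
The first statement follows from the Koszul property by the main theorem of
\cite{PV}. For the second, the Witt ring determines $\mathcal G_F$ by
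\cite{MS}, and $\mathcal G_F$ determines $A(F)$ by \cite[\S3]{AKM}.
\end{proof}

\section{Groups Satisfying the Milnor Conjecture}\label{s:groups}

For a pro-$p$ group $V$, let $Q(V)$ be the free graded-commutative algebra on
$H^1(V)$, modulo those products $ab$ of two generators which vanish in
$H^2(V)$. For $p=2$, the free algebra here is the polynomial algebra. The norm
residue theorem implies that $Q(V)\to H^*(V)$ is an isomorphism for every
closed subgroup $V$ of $G_F(p)$.

\begin{theorem}\label{t:group}
For every prime $p$ there is a countably based pro-$p$ group $G$ of
cohomological dimension two such that $Q(V)\cong H^*(V)$ for every closed
subgroup $V\subseteq G$, while $H^*(G)$ is not Koszul.
\end{theorem}

We start with a small algebra. The Hilbert series argument below is familiar
from the study of Orlik--Solomon algebras; see \cite{Yu}.

\begin{lemma}\label{l:algebra}
Let $A$ be the exterior algebra on $u_1,u_2,u_3,v_1,v_2,v_3$ modulo
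\[
u_1v_1,\quad u_2v_2,\quad u_3v_3,\quad (u_1+u_2+u_3)(v_1+v_2+v_3),\quad
(u_1+v_2)(u_2+v_3).
\]
Then $A$ has Hilbert series $1+6t+10t^2$ and is not Koszul.
\end{lemma}

\begin{proof}
The five relations are independent, so $\dim A_2=10$. By the first three,
$A_3$ is spanned by the products $w_1w_2w_3$ with $w_i\in\{u_i,v_i\}$. The
fourth becomes $\sum_{i<j}(u_iv_j-v_iu_j)$. Multiplying it by the generators
shows that $w_1w_2w_3$ depends only on the number of $v$'s in it. The fifth
becomes $u_1u_2+u_1v_3+v_2v_3$. Multiplying it by $u_3$, $v_3$, $u_1$ and
$v_1$ kills the products with zero, one, two and three $v$'s. So $A_3=0$.

If $A$ were Koszul, the series $1/(1-6t+10t^2)$ would have non-negative
coefficients. Its coefficient of $t^9$ is $-7584$.
\end{proof}

We recall how to compute cup products from a presentation $V=S/N$ with $S$
free. The transgression $\tg\colon\Hom(N,k)^S\to H^2(V)$ is onto. Let
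$a,b\in H^1(V)$, and let $h\colon S\to U_3(k)$ be a homomorphism to the upper
unitriangular group whose two superdiagonal entries are $a$ and $b$. Then the
corner entry of $h$ restricts to an invariant homomorphism on $N$. Its
transgression is $ab$, up to a universal sign.

The next lemma creates products in a subgroup without creating any in the
whole group. Let $\Gamma=S/N$, where $S$ is a finitely generated free pro-$p$
group and $N$ is normally generated by $r_1,\dots,r_m$.

\begin{lemma}\label{l:step}
Let $V\subsetneq\Gamma$ be open. There is a free group $S'$, obtained by
adding finitely many generators to $S$, and there are relations
$r_i'=r_iq_i$, with the following properties.
\begin{enumerate}
\item Each $q_i$ lies in $[L,L]\cap[S',[S',S']]$, where $L$ is the normal
closure of the new generators.
\item Let $\Gamma'=\langle S'\mid r_1',\dots,r_m'\rangle$, and let $V'$ be the
preimage of $V$ under the map $\Gamma'\to\Gamma$ which kills the new
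generators. Then there are $x\in H^1(V')$ and a linear map
$y\colon H^2(V)\to H^1(V')$ such that, in $H^2(V')$,
\[
x\,y(\gamma)=\gamma,\qquad x\,w=y(\gamma)\,w=0
\]
for all $\gamma\in H^2(V)$ and $w\in H^1(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_V\subset S$ be the preimage of $V$. Let $u$ range over a set of
representatives for the cosets $S_Vu$ which includes $1$, and fix
$g\in S\setminus S_V$. Choose $f_1,\dots,f_l\in\Hom(N,k)^{S_V}$ whose
transgressions form a basis of $H^2(V)$. Let $e_{iju}$ be an integer
representing $f_j(ur_iu^{-1})$, and put $e_{ij}=\sum_ue_{iju}$. Add generators
$\xi,\eta_1,\dots,\eta_l$, and define
\[
q_i=\prod_j\Bigl([\xi,g\eta_jg^{-1}]^{-e_{ij}}
\prod_u\bigl(u^{-1}[\xi,\eta_j]u\bigr)^{e_{iju}}\Bigr).
\]
Property (1) is clear.

The preimage $S_V'$ of $V'$ in $S'$ is the free product of $S_V$ with the free
group on the elements $u\xi u^{-1}$ and $u\eta_ju^{-1}$. The relation subgroup
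of $V'$ is normally generated in $S'_V$ by the elements $ur_i'u^{-1}$. Let $x$
and $y_j$ be the characters of $S_V'$ which are trivial on $S_V$ and are dual
to the free generators $\xi$ and $\eta_j$. They vanish on the relations by
(1), so they are classes in $H^1(V')$.

To compute $xy_j$, let $h\colon S'_V\to U_3(k)$ send $\xi$ and $\eta_j$ to the
two standard generators. Let it be trivial on $S_V$ and on the other free
generators. For $s\in S$, the elements $h(s\xi s^{-1})$ and
$h(s\eta_js^{-1})$ are trivial unless $s\in S_V$. Since $u$ and $ug$ cannot
both lie in $S_V$, the commutators involving $g$ contribute nothing to
$h(ur_i'u^{-1})$. Of the other factors, only the one indexed by $j$ and $u$
contributes. So the corner entry of $h(ur_i'u^{-1})$ is $f_j(ur_iu^{-1})$.
Thus $xy_j$ is the inflation of $\tg f_j$, up to a universal sign. This defines
the linear map $y$.

To compute $xw$, let $h$ send $\xi$ to the first standard generator, and let
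it map $S_V$ through $w$ to the powers of the second. Let it be trivial on the
other free generators. Then $h(L)$ is abelian, so $h$ kills every
$ur_i'u^{-1}$. Hence $xw=0$. The same argument shows that $y_jw=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:group}]
Let $A$ be the algebra of Lemma~\ref{l:algebra}. In the free pro-$p$ group on
six generators, choose products of commutators $c_1,\dots,c_{10}$ whose
exponents are the structure constants of $A_1\otimes A_1\to A_2$. Add twenty
generators $\alpha_i,\beta_i$, and let $G_0$ be defined by the relations
\[
r_i=c_i\,[[\alpha_i,\beta_i],\beta_i]\qquad(1\leq i\leq10).
\]
Construct groups $\cdots\to G_2\to G_1\to G_0$ by repeated use of
Lemma~\ref{l:step}. Each $G_s$ has countably many open subgroups. So we can
arrange that for every proper open subgroup of every $G_s$, the lemma is
applied to its preimage infinitely often. Put $G=\varprojlim G_s$.

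Give the $\alpha_i$ and $\beta_i$ weight one, and all other generators weight
two. In each $G_s$, the initial form of the $i$-th relation is the Lie bracket
$[[\alpha_i,\beta_i],\beta_i]$, with leading monomial $\alpha_i\beta_i^2$.
These monomials have no overlaps, so the initial forms are strongly free
\cite{An}. By the theorem of Labute and Forr\'e \cite{La,Fo}, a presentation
with strongly free initial forms has independent relations and defines a group
of cohomological dimension two. Hence $G$ has cohomological dimension at most
two.

The relations of $G_s$ are congruent to the $c_i$ modulo triple commutators.
Therefore $H^*(G)=A\oplus W$, where $W$ lies in degree one and all products of
$W$ with classes of positive degree vanish. It follows that
$Q(G)\cong H^*(G)$. Since $A$ is a retract of $H^*(G)$, the latter is not
Koszul.

Now let $V$ be a proper open subgroup of $G$. It is the preimage of a subgroup
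of some $G_s$. Any finite collection of classes in $H^*(V)$, and any relation
among them, comes from a finite stage. We may take this to be a stage at which
Lemma~\ref{l:step} is applied to $V$. The lemma shows first that
$Q_2(V)\to H^2(V)$ is onto.

Let $a,b$ be classes of degree one from that stage, and write $y=y(ab)$. The
products $ay$, $xb$ and $(a+x)(b-y)$ all vanish in $H^2(V)$. Hence
\[
ab=x\,y(ab)\quad\text{in }Q(V).
\]
If $\sum a_jb_j$ vanishes in $H^2(V)$, then by linearity of $y$ it vanishes in
$Q(V)$. If $w$ is a third class from the same stage, then
$abw=x\,y(ab)\,w=0$ in $Q(V)$. Thus $Q(V)\cong H^*(V)$.

Finally, a closed subgroup is an intersection of open ones, and both $Q$ and
$H^*$ take such intersections to filtered colimits.
\end{proof}

\section{Final Remarks}\label{s:final}

Theorem~\ref{t:group} shows that the Koszul property cannot be deduced from
the presentation of Galois cohomology by symbols, even when this is known for
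every algebraic extension. The proof of Theorem~\ref{t:main} indicates where
further field theory is used. The norm residue theorem enters through
Lemma~\ref{l:flabby} and Lemma~\ref{l:sheaf}. The additive structure of the
field enters through Lemma~\ref{l:lift}, which rests on the fact that a
difference of polynomials of degree less than $d$ again has degree less
than $d$. We do not claim that the group in Theorem~\ref{t:group} satisfies
the formal version of Hilbert's Theorem~90.

What remains is to prove the lifting property in all weights. In weight one it
is the division algorithm, and in weight two it is the Steinberg relation.
The rational results of \cite{KRS1,KRS2} do not imply it, since reduction
mod $p$ requires control of denominators. One could try to prove
$(\mathrm U_n)$ itself by the method of \S\ref{s:model}. This would require
lifting the \emph{relations} among polylogarithms over $K_P$ to polynomials of
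small degree. The relations found in \cite{KRS1} involve ratios of differences
from two configurations, and the degrees of their lifts are too large for the
argument of Lemma~\ref{l:lift}. We do not know how to overcome this.

\end{document}
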